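# Learning rare diffusive dynamics from a nearly linear number of trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a reinforcement learning algorithm that provably finds the force under which a rare fluctuation of a diffusion becomes typical. The force is expanded in $m$ basis functions, trajectories are restarted from visited states where it is poorly determined, and its coefficients are fitted by convex optimization. We assume that the basis represents the optimal forces with a Kullback-Leibler error of order $1/m$, up to logarithms. For an observable of unit range and a bias $s$, $\tilde O(m(1+|s|))$ trajectories then give the optimal force and a two-sided estimate of the cumulant generating function. The bound has no further dependence on the dimension, the barrier heights or the number of reaction pathways. We show that the exponent of the tolerance $1/m$ is optimal. A discounted version computes large deviation functions at a cost that does not involve the spectral gap. All results are analytical.

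## I. Introduction

Reaction rates, nucleation times and the response of driven systems are set by trajectories that a direct simulation almost never produces. For a diffusion there is an added force, given by the generalized Doob transform [1], that generates these trajectories with their correct relative weights. Finding it is difficult because it must be learned from the same trajectories that it is meant to make accessible.

Das, Rose, Garrahan and Limmer [2], extending the variational method of Ref. [3], expanded this force in a linear basis and optimized it with policy gradients and value functions. Their algorithms perform well on model systems and bound the cumulant generating function (CGF) from below. They come with no convergence guarantee, and two of them were observed to miss one of two reaction pathways. Moreover, if the observable vanishes outside an event of probability $p$, all their updates from a zero initialization vanish until that event occurs. This takes $1/p$ trajectories on average, unless a suitable surrogate observable is supplied. Related methods use cross-entropy and log-variance losses [4,5], neural forces [6,7] and trust regions along an annealing path [8]. Convergence of policy iteration [9] and optimality of critical points [10] have been established in function space. To our knowledge, none of these results bounds the number of trajectories needed to reach the optimal force from a zero initialization.

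In this work we give an algorithm with such a bound. It uses the same returns, Malliavin weights and linear bases as Ref. [2], and its cost is nearly linear in both the basis size and the bias. It needs no reaction coordinate, no initial reactive path and no sampling distribution that already covers the rare trajectories. The basis has to represent only optimal forces.

The closest result we know is for discrete time. Foster, Mhammedi and Rohatgi [11] showed that KL-regularized control with linear optimal action values can be learned by working backwards in time and resetting to uncertain states. Their query bound (Theorem I.1 there) is polynomial in the number of features, the number of time steps, the parameter norm and the inverse accuracy, so it does not survive the continuum limit. Our bound holds in continuous time, is nearly linear in the number of features, and tolerates an essentially optimal basis error. With annealing it is polylogarithmic in the parameter norm, and with an exact basis it is polylogarithmic in the accuracy of the CGF.

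We borrow restarts guided by leverage from Refs. [11,12], regression on pairs of paths from Refs. [5,11], and shooting moves from transition path sampling [13]. There are two new ingredients. One is a signed design matrix, in the spirit of barrier arguments [14], which certifies that the loss is convex and also measures the error of the force. The other is a recursive shooting procedure that enlarges this matrix at a polylogarithmic cost per step.

## II. Trajectory ensemble formalism

We consider the Itô equation

$$dx=F(x,t)\,dt+\mathbb G(x,t)\,dW,\qquad 0\le t\le T, \tag{1}$$

with a unique non-exploding strong solution from every state $z=(x,t)$. The drift need not be a gradient and $\mathbb G$ may be degenerate, so driven and underdamped systems are included. An added force $u(x,t)$, measured in units of the noise, shifts the drift by $\mathbb Gu$. Its path measure from $z$ is

$$dP_u^z=\exp\Big(\int u\cdot dW-\tfrac12\int|u|^2dt\Big)\,dP_0^z, \tag{2}$$

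and $dW^u=dW-u\,dt$ is the noise drawn in a simulation with this force. Integrals run from the starting state to the end of the trajectory.

For an observable $O=\int(A\,dt+B\cdot dx)+g(x_T)$, let $V_s(z)=\ln\langle e^{-sO}\rangle_0^z$, which we take to be finite. The CGF from the initial state $z_0$ is $\lambda(s,T)=V_s(z_0)$. As in Refs. [1,2], the tilted ensemble $e^{-sO-V_s(z)}P_0^z$ is generated by a Doob force $u_s^*$. We write $P_s$ for this ensemble when $z=z_0$.

The return of a force $u$ can be evaluated on any path,

$$R_u=-sO-\int u\cdot dW+\tfrac12\int|u|^2dt .$$

By Eq. (2) it satisfies

$$R_v-R_u=\int(u-v)\cdot dW^v-\tfrac12\int|u-v|^2dt,\qquad R_{u_s^*}=V_s(z). \tag{3}$$

Averaging Eq. (3) gives the variational bound of Ref. [2]. We use the identity path by path: two trajectories from the same state have the same optimal return, whichever force generated them.

Forces are compared through the Kullback-Leibler (KL) divergence from the worst starting state,

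$$\mathcal D(u,u')=\sup_z D_{\rm KL}(P_u^z|P_{u'}^z)=\sup_z\tfrac12\Big\langle\int|u-u'|^2dt\Big\rangle_u^z . \tag{4}$$

A basis is a matrix field $\Phi(x,t)$ with $m$ columns, and defines forces $\Phi\theta$. We scale it so that $\int\operatorname{tr}(\Phi^{\mathsf T}\Phi)\,dt\le1$ along every trajectory. Below, $c$ and $C$ denote small and large universal constants, $\|h\|_\Gamma^2=h^{\mathsf T}\Gamma h$, and $\tilde O$ hides powers of the logarithmic parameter $L$ in Eq. (11).

## III. Optimization by shooting for finite time dynamics

### A. Ladders of optimal forces

We approach the Doob force through a *ladder* of $K$ problems. Rung $j$ has a bias $s_j$, an earliest time $t_j$, and a basis $\Phi_j$ that vanishes before $t_j$. The top rung is the problem of interest, with $s_K=s$ and $t_K=0$.

We assume that there are unknown coefficients $\theta_j$ such that the forces $u_j=\Phi_j\theta_j$, with $u_0=0$, obey

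$$|\theta_j|\le\Theta,\qquad \mathcal D(u_j,u^*_{s_j})\le\varepsilon^2,\qquad \mathcal D(u_j,u_{j-1})\le\Delta^2 . \tag{5}$$

Here $\Theta\ge1$ is known, and the suprema are over states with $t\ge t_j$. Thus $\varepsilon^2$ is the basis error and $\Delta$ is the spacing of the rungs. Sections IV and V construct such ladders.

### B. A convex loss from pairs of trajectories

On a trajectory generated with a force $v$, the return at rung $j$ is quadratic in $\theta$:

$$R_{\Phi_j\theta}=b-\theta\cdot y+\tfrac12q(\theta), \tag{6}$$

$$b=-s_jO-\tfrac12\int|v|^2dt,\qquad y=\int\Phi_j^{\mathsf T}dW^v,\qquad q(\theta)=\int|\Phi_j\theta-v|^2dt .$$

The vector $y$ is the Malliavin weight. A *pair* consists of two independent trajectories launched from one state with one force, and we mark the second by a prime. For a pair, let $a=y-y'$, let $Q$ be the sum of $\int\Phi_j^{\mathsf T}\Phi_j\,dt$ over both trajectories, and let

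$$r(\theta)=b-b'-\theta\cdot a+\tfrac12[q(\theta)-q'(\theta)]$$

be the difference of their returns.

Fix a large integer $L$, and put $\nu=e^{-L}$ and $\kappa=10^{-5}/L$. Each rung stores pairs $i=1,\dots,n$, with scales $\mu_i\ge1$ assigned by the algorithm. They define a loss and a design matrix,

$$\mathcal L_j(\theta)=(n+1)\nu|\theta|^2+\sum_i\frac{r_i(\theta)^2}{\mu_i},\qquad
\Gamma_j=(n+1)\nu I+\sum_i\frac{a_ia_i^{\mathsf T}-7\kappa Q_i}{\mu_i}. \tag{7}$$

The loss is a quartic polynomial. We minimize it over the convex set

$$\mathcal K_j=\big\{\theta:\ |\theta|\le2\Theta,\ \ q_i(\theta)\le\kappa,\ \ q_i'(\theta)\le\kappa,\ \ |b_i-b_i'-\theta\cdot a_i|\le\kappa\ \text{ for all }i\big\}. \tag{8}$$

**Lemma 1.** *On $\mathcal K_j$ the Hessian satisfies $\nabla^2\mathcal L_j\succeq\Gamma_j$.*

*Proof.* Fix a pair and a direction $h$. The Hessians $H,H'$ of $q/2,q'/2$ are positive semidefinite, and $H+H'\preceq Q$. Write $h\cdot\nabla r=-a\cdot h+e$. By the Cauchy-Schwarz inequality,

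$$e^2\le2(q\,h^{\mathsf T}Hh+q'h^{\mathsf T}H'h)\le2\kappa\,h^{\mathsf T}Qh .$$

Also $|r|\le3\kappa/2$ and $\nabla^2r=H-H'$. Since $2(a\cdot h-e)^2\ge(a\cdot h)^2-2e^2$,

$$h^{\mathsf T}\nabla^2(r^2)h=2(h\cdot\nabla r)^2+2r\,h^{\mathsf T}(H-H')h\ge(a\cdot h)^2-7\kappa\,h^{\mathsf T}Qh .$$

Summing over pairs proves the claim. ∎

Let $\hat\theta_j\in\mathcal K_j$ minimize $\mathcal L_j$ to within $\nu$, with $\hat\theta_j=0$ while $n=0$. The learned force is $v_j=\Phi_j\hat\theta_j$. Along a trajectory we accumulate the *leverage*

$$\ell_j=\int\operatorname{tr}\big(\Gamma_j^{-1}\Phi_j^{\mathsf T}\Phi_j\big)\,dt, \tag{9}$$

and we set $v_0=0$ and $\ell_0=0$. The leverage is computable, and up to any time it bounds the unknown error of the force:

$$\int|v_j-u_j|^2dt\le\|\hat\theta_j-\theta_j\|_{\Gamma_j}^2\,\ell_j . \tag{10}$$

These definitions require $\Gamma_j$ to be positive despite the negative terms in Eq. (7). We ensure this by selecting the pairs that are stored.

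**Lemma 2.** *Suppose that a pair is stored with scale $\mu$ only if $a^{\mathsf T}\Gamma_j^{-1}a\ge\mu/150$ and both of its trajectories have $\ell_j<10L\mu$. Then $\Gamma_j\succeq\nu I$ at all times. If $L\ge C\ln(2m)$ and all stored trajectories have $|y|\le e^{L/2}$, then $n<1000\,mL$.*

*Proof.* Let $\Gamma\succ0$ be the matrix before a pair is stored, and put $\Gamma^\circ=\Gamma-7\kappa Q/\mu$. We have $\operatorname{tr}(7\kappa\Gamma^{-1}Q/\mu)\le140\kappa L<1/600$. Hence $0\prec\Gamma^\circ\preceq\Gamma$ and $\det\Gamma^\circ\ge(1-1/600)\det\Gamma$.

Adding $aa^{\mathsf T}/\mu$ multiplies the determinant by at least $1+1/150$, and adding $\nu I$ gives the stated lower bound. Each pair therefore increases $\det\Gamma_j$ by a factor of at least $1.004$. On the other hand, $\Gamma_j\preceq(n+1)(\nu+4e^L)I$, so

$$n\ln1.004\le m[\ln(n+1)+2L+2].$$

This fails at $n=1000\,mL$, so that value is never reached. ∎

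### C. Choosing where to shoot

A trajectory with large leverage has crossed a region where the force is poorly determined. Its *shooting points* at rung $j$ and scale $\mu$ are the $4L$ states at which $\ell_j$ first equals $\mu,2\mu,\dots,4L\mu$. From them we launch pairs with the force of the rung below. If that force is itself uncertain along the new trajectories, we repair it first. If the new trajectories find much larger leverage, we move the shooting points there. Algorithm 1 gives the procedure.

```
Algorithm 1   Learning by recursive shooting

 1: initialize every rung with no stored pairs
 2: repeat
 3:    launch ⌈L/η⌉ trajectories from z_0 with force v_K
 4:    if one of them, X, has ℓ_K ≥ 5L then REFINE(K, X)
 5:    else stop, and output v = v_K and the return R_v of the first one

 6: procedure REFINE(j, X)
 7:    μ ← 1
 8:    repeat
 9:       launch 40000 L² pairs with force v_{j-1} from each
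             shooting point of X at rung j and scale μ
10:       if a new trajectory X' has ℓ_{j-1} ≥ 5L then REFINE(j-1, X')
11:       else if a new trajectory X' has ℓ_j ≥ 10Lμ then X ← X', μ ← 2μ
12:       else if a new pair has aᵀ Γ_j⁻¹ a ≥ μ/150 then store it at
             rung j with scale μ, update Γ_j and v_j, and exit this call
```

We denote the return in line 5 by $\hat\lambda$. Our main result, proved in Appendices A and B, is the following.

**Theorem 1.** *Let $\delta,\eta,\xi\in(0,1/2]$, and suppose that Eq. (5) holds with*

$$L\ge C\ln\frac{mK\Theta}{\delta\eta\xi},\qquad \varepsilon\le\frac{c}{\sqrt m\,L^3},\qquad\Delta\le\frac cL . \tag{11}$$

*With probability at least $1-\xi$, Algorithm 1 stops after at most*

$$C\,mL^2\,(KL^3+1/\eta) \tag{12}$$

*trajectories, and the following statements hold.*

*(a) The CGF is bounded on both sides: $|\hat\lambda-\lambda(s,T)|\le\delta+C\sqrt m\,L^{5/2}\varepsilon$.*

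*(b) From $z_0$, the learned dynamics satisfies*

$$\|P_v-P_s\|_{\rm TV}\le\delta+\eta+C\sqrt m\,L^2\varepsilon,\qquad D_{\rm KL}(P_v|P_s)\le\delta+C\Theta^2\eta+CmL^4\varepsilon^2 .$$

*(c) If $\eta=\delta^2$, then for a given path functional $0\le f\le1$, a further $\lceil L/\delta^2\rceil$ trajectories estimate $\langle fe^{-sO}\rangle_0$ to within $C\delta\,e^{\lambda(s,T)}$.*

For part (a) one may take $\eta=1/2$. Part (c) removes the basis error from the final estimate, and with $f=1$ it gives the path partition function to any relative accuracy. Each stored pair requires one convex minimization, which takes time polynomial in $m$ and $L$.

## IV. Rare fluctuations in finite time

### A. Annealing the bias

The simplest ladder raises the bias in equal steps.

**Corollary 1.** *Let $O$ take values in an interval of unit length, from each starting state. Suppose that for every $s'$ between $0$ and $s$ some $|\theta|\le\Theta$ has $\mathcal D(\Phi\theta,u^*_{s'})\le\varepsilon^2$, with $\varepsilon$ as in Eq. (11). Then Theorem 1 applies with $K=\lceil CL(1+|s|)\rceil$, at a cost of $\tilde O(m(|s|+1/\eta))$ trajectories.*

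*Proof.* Take $s_j=js/K$, $t_j=0$ and $\Phi_j=\Phi$. The second derivative of $V_s$ in $s$ is a variance of $O$, so it is at most $1/4$. The KL divergence between two tilts is the remainder in a first-order Taylor expansion of $V_s$. Therefore $\mathcal D(u^*_{s_j},u^*_{s_{j-1}})\le s^2/(8K^2)$. Lemma 3(c) of Appendix A gives

$$\mathcal D(u_j,u_{j-1})\le18\varepsilon^2+9\,\mathcal D(u^*_{s_j},u^*_{s_{j-1}}), \tag{13}$$

which is at most $(c/L)^2$. ∎

An event of probability $p$ on which $O=1$ outweighs the trajectories with $O=0$ once $-s\ge\ln(1/p)$. Reaching this bias costs $\tilde O(m\ln(1/p))$ trajectories.

### B. Learning backwards in time

If only the final Doob force is representable, we can instead move the earliest time backwards, following the strategy of Ref. [11]. The observable may then be unbounded, as an integrated current is.

**Corollary 2.** *Suppose that some $|\theta|\le\Theta$ has $\mathcal D(\Phi\theta,u_s^*)\le\varepsilon^2$, with $\varepsilon$ as in Eq. (11). Let a known function $\varphi(t)$ bound $|\Phi\theta|^2$, and put $\mathcal A=\int_0^T\varphi\,dt$. Then Theorem 1 applies with $K=\lceil CL^2(1+\mathcal A)\rceil$, at a cost of $\tilde O(m(\mathcal A+1/\eta))$ trajectories.*

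*Proof.* Choose $T=t_0\ge\dots\ge t_K=0$ to divide $\int\varphi\,dt$ into equal parts. Take $s_j=s$, $\theta_j=\theta$ and $\Phi_j=\Phi\,\mathbf 1[t\ge t_j]$. Consecutive forces differ only between $t_j$ and $t_{j-1}$, so $\Delta^2\le\mathcal A/(2K)$. ∎

### C. Barrier crossing at low temperature

The basis assumption can be verified for smooth models of fixed dimension $d$. Consider $dx=F(x)dt+\sqrt\vartheta\,dW$ on a torus, with smooth $F$, fixed $T$ and temperature $\vartheta\le1$. Let $O=g(x_T)$, where $g$ is smooth, takes values in $[0,1]$ and is supported in a target well. Take $|s|=O(1/\vartheta)$. Constants in this subsection depend on $F$, $g$, $d$ and $T$.

Because the noise is additive, all derivatives of $x_T$ with respect to the starting point have deterministic bounds. A spatial derivative of $V_s$ of order $k$ is a sum of tilted cumulants of at most $k$ derivatives of $sg(x_T)$, and is therefore $O((1+|s|)^k)$. The equation

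$$\partial_tV_s=-F\cdot\nabla V_s-\tfrac\vartheta2(\nabla^2V_s+|\nabla V_s|^2)$$

trades each time derivative for at most two spatial ones. Hence $u_s^*=\sqrt\vartheta\,\nabla V_s$ has $C^{d+1}$ norm $O((1+|s|)^{2d+3})$.

Take products of Fourier modes in space and Chebyshev polynomials in time, of degree at most $M$ in each variable, so that $m\asymp M^{d+1}$. Jackson's theorem bounds the uniform approximation error by a constant times $M^{-(d+1)}$ times the $C^{d+1}$ norm. Thus

$$\varepsilon=O\big((1+|s|)^{2d+3}/m\big),$$

with $\Theta$ polynomial in $m$ and $|s|$. Equation (11) then holds for some $m$ polynomial in $1/\vartheta$, and Corollary 1 gives a cost polynomial in $1/\vartheta$.

If a barrier separates the target from the initial well, the gradient algorithms of Ref. [2], started from zero with this observable, wait $e^{\Omega(1/\vartheta)}$ trajectories for their first nonzero update. Grid solvers are also polynomial in fixed dimension, but Theorem 1 applies in any dimension in which a suitable basis is available.

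### D. Limits on the basis error

Theorem 1 tolerates $\varepsilon^2$ of order $1/m$, up to logarithms. This exponent cannot be improved by any method that, like Algorithm 1 and those of Ref. [2], learns about the observable only by evaluating it. The construction adapts the nearly orthogonal features of Refs. [15,16].

**Theorem 2.** *For integers $m\ge n\ge1$ there are a diffusion, a bias, a basis of at most $m$ fields and a family of observables with the following properties. Each Doob force is represented as in Corollary 2, but with $\varepsilon^2\le Cn^5/m$, $\Theta\le Cn^2$ and $\mathcal A\le\Theta^2$. Any algorithm that finds $\lambda(s,T)$ to within $1/3$, with probability at least $2/3$ for every member of the family, needs at least $2^n/3$ evaluations of the observable in the worst case.*

Thus for any fixed $0<\zeta<1$, a basis error $\varepsilon^2=m^{-1+\zeta}$ can force a cost $\exp(cm^{\zeta/5})$.

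*Proof.* Take $T=n$ and $x\in\mathbb R^n$, initially zero. Let $dx_l=dW$ for $l-1\le t<l$, with $x_l$ constant at other times. The states are those in which the coordinates not yet driven are zero. Put $\chi(x)=\min(\max(x,0),1)$ and $s=-(2n+1)$. The family consists of $O=0$ and

$$O_h=\prod_l\chi\big(h_lx_l(T)\big),\qquad h\in\{\pm1\}^n .$$

A standard normal variable exceeds $1$ with probability greater than $e^{-2}$. Hence $\lambda\ge1$ for each $O_h$, while $\lambda=0$ for $O=0$.

During interval $l$, let $\sigma$ be the string of signs of $x_1,\dots,x_{l-1}$. The Doob force $\partial V_s/\partial x_l$ vanishes unless $\sigma=(h_1,\dots,h_{l-1})$, and in that case it equals $f_{h_l}(x,t)$. By the symmetry of the future increments, the two functions $f_\pm$ depend only on $|x_1|,\dots,|x_{l-1}|,x_l,t$, and not on $h$. They obey $|f_\pm|\le|s|$ because $O_h$ is 1-Lipschitz in $x_l$.

Assign to every sign string of length at most $n$ a unit vector $e_\sigma$ in dimension $\lfloor m/n\rfloor$, with pairwise overlaps at most $Cn/\sqrt m$ in magnitude. Normalized random sign vectors achieve this, by Hoeffding's inequality and a union bound. Let $\Phi$ have $n$ blocks, where block $l$ equals $f_+e_{\sigma+}^{\mathsf T}+f_-e_{\sigma-}^{\mathsf T}$ during interval $l$ and is zero otherwise.

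Choosing block $l$ of $\theta$ to be $e_{h_1\cdots h_l}$ reproduces the Doob force with pointwise error at most $Cn^2/\sqrt m$. So $\varepsilon^2\le Cn^5/m$. Normalizing the basis gives $\Theta=2n|s|$, and we may take $\varphi=\Theta^2/n$.

Each evaluation is nonzero for at most one $h$. Suppose that an algorithm makes fewer than $2^n/3$ evaluations, and run it on $O=0$. For some $h$, it queries a path with $O_h\neq0$ with probability less than $1/3$. Its output distributions for $O=0$ and $O_h$ then differ by less than $1/3$ in total variation, so it cannot succeed on both. ∎

## V. Rare fluctuations in the long time limit

We now turn to the scaled CGF, $\lambda(s)=\lim_{T\to\infty}\lambda(s,T)/T$, and to bases that do not depend on time. We take smooth time-independent coefficients on a torus, with $\mathbb G$ invertible and generator $\mathsf L$. Write $dO=\alpha(x)\,dt+\beta(x)\cdot dW$, scaled so that $|\alpha|,|\beta|\le1$. This includes currents.

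For a discount rate $0<\gamma\le1$, let $V_s$ now denote the smooth solution [17] of

$$\gamma V_s=\mathsf LV_s-s\alpha+\tfrac12|u_s^*|^2,\qquad u_s^*=\mathbb G^{\mathsf T}\nabla V_s-s\beta . \tag{14}$$

The logarithm $U$ of the principal eigenfunction of the tilted generator solves the same equation with $\lambda(s)$ on the left. Let $\Omega\ge\max U-\min U$. Subtracting the two equations gives $\gamma V_s\le\lambda(s)$ at a maximum of $V_s-U$, and the reverse inequality at a minimum. This yields the usual vanishing discount estimate

$$|\gamma V_s(x)-\lambda(s)|\le\gamma\Omega\quad\text{for all }x. \tag{15}$$

Algorithm 1 needs two changes. Every trajectory lasts a time $L/\gamma$ from its launch. In $R$, $b$, $y$ and $q$, each increment is weighted by $w=e^{-\gamma t}$, where $t$ is the time since the launch. The quantities $Q$, $\ell_j$ and $\mathcal D$ remain unweighted.

Itô's formula and Eq. (14) show that $d(wV_s)$ is minus the weighted increment of the optimal return. Equation (3) therefore holds with the weight $w$ inside both integrals, and with

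$$R_{u_s^*}=V_s(x_{\rm start})-e^{-L}V_s(x_{\rm end}). \tag{16}$$

The last term is negligible, since the maximum principle gives $-|s|\le\gamma V_s\le|s|+s^2/2$. Lemmas 1 and 2 hold as written, and Appendix B proves Eq. (12) and Theorem 1(a) in this setting too, with $\hat\lambda$ estimating $V_s(x_0)$ to within $1$.

**Corollary 3.** *Put $\gamma=\delta/(1+\Omega)$. Suppose that for every $s'$ between $0$ and $s$, a time-independent basis represents the force $u_{s'}^*$ of Eq. (14) as in Corollary 1. Then $|\gamma\hat\lambda-\lambda(s)|\le\delta$ with probability at least $1-\xi$, after $\tilde O(m(1+|s|)^2(1+\Omega)/\delta)$ trajectories of duration $\tilde O((1+\Omega)/\delta)$.*

*Proof.* By Eq. (15), it remains to bound the spacing of the ladder $s_j=js/K$. Let $\langle\cdot\rangle_s$ denote the average under $u_s^*$ from a given point, and put $J^2=\gamma\langle\int_0^\infty w|u_s^*|^2dt\rangle_s$. Averaging the optimal return gives

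$$-|s|\le\gamma V_s\le|s|+|s|J-J^2/2 .$$

Thus $J\le2+2|s|$, and $|\langle\int_0^\infty w\,dO\rangle_s|\le3(1+|s|)/\gamma$.

For two biases $s',s''$ between $0$ and $s$, the discounted form of Eq. (3) gives

$$\tfrac12\Big\langle\int_0^\infty w|u^*_{s'}-u^*_{s''}|^2dt\Big\rangle_{s'}=V_{s''}-V_{s'}+(s''-s')\Big\langle\int_0^\infty w\,dO\Big\rangle_{s'} .$$

Adding the same identity with the biases exchanged bounds the left side by $6(1+|s|)|s''-s'|/\gamma$. Now $w\ge1/e$ for $t\le1/\gamma$, and a trajectory consists of $L$ such intervals. The Markov property gives

$$\mathcal D(u^*_{s_j},u^*_{s_{j-1}})\le6eL(1+|s|)|s|/(\gamma K).$$

By Eq. (13), $K=\lceil CL^3(1+|s|)^2/\gamma\rceil$ suffices. We take $\eta=1/2$. ∎

No relaxation time appears in this bound. It remains polynomial when the spectral gap is exponentially small, as can happen at a first-order dynamical transition, provided that $m$ and $\Omega$ remain polynomial.

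## VI. Conclusions

We have shown that a sufficiently accurate linear basis is enough to learn the optimal force for a rare fluctuation. The algorithm starts from zero force, bounds the CGF on both sides, and uses a number of trajectories nearly linear in the basis size and the bias. Because the learned path measure is close to the tilted ensemble in total variation, it retains every pathway whose weight exceeds the stated error.

The guarantees have limits. The basis error must be small from every starting state, so a sharp indicator, whose Doob force diverges at the final time, has to be smoothed. Trajectories are counted as exact samples, and timestep errors are not analyzed. The constants are large and unoptimized, and we have not tested the algorithm numerically. Extending the analysis to nonlinear parametrizations remains open.

## Appendix A: Changes of measure

The following estimates are standard in the theory of exponential martingales [18]. We record the forms that we need. For a Wiener process $W$ and a predictable $f$, the exponential martingale inequality reads

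$$P\Big(\Big|\int f\cdot dW\Big|>\sqrt{2L\zeta},\ \int|f|^2dt\le\zeta\Big)\le2e^{-L}. \tag{A1}$$

**Lemma 3.**

*(a) If $\mathcal D(u,u')\le\zeta$, then $\langle\exp(\int|u-u'|^2dt/4\zeta)\rangle_u\le2$. Hence $P_u(\int|u-u'|^2dt\ge4L\zeta)\le2e^{-L}$.*

*(b) Let an event $E$ be determined by the path up to a stopping time $\tau$, with $\int^\tau|u-u'|^2dt\le1/2$ on $E$. Then $P_{u'}(E)^2\le2P_u(E)$.*

*(c) If $\mathcal D(u,u')\le\zeta\le1/4$, then $\mathcal D(u',u)\le3\zeta$. Moreover, $D_{\rm KL}(P_v^z|P_{u'}^z)\le3D_{\rm KL}(P_v^z|P_u^z)+3\zeta$ for all $v$ and $z$.*

*Proof.* Part (a) is Khas'minskii's lemma. The exponent has mean at most $1/2$ from every state. Ordering the time integrals and using the Markov property bounds its $k$th moment by $k!\,2^{-k}$, and the exponential series sums to at most $2$.

For (b), put $f=u'-u$. The squared likelihood ratio at time $\tau$ is the stochastic exponential of $2\int f\cdot dW^u$, multiplied by $\exp\int^\tau|f|^2dt$. Its integral over $E$ is at most $e^{1/2}<2$. The Cauchy-Schwarz inequality gives the claim.

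For (c), the entropy inequality $\langle G\rangle_v\le D_{\rm KL}(P_v|P_u)+\ln\langle e^G\rangle_u$ and part (a) give

$$\tfrac12\Big\langle\int|u-u'|^2dt\Big\rangle_v\le2\zeta\,[D_{\rm KL}(P_v|P_u)+\ln2].$$

For $v=u'$ the left side is the divergence on the right. Stop the paths when the integral reaches a fixed level, so that both are finite, rearrange, and let the level grow. This gives $\mathcal D(u',u)\le4\zeta\ln2$. The second claim follows from the same display and $|v-u'|^2\le2|v-u|^2+2|u-u'|^2$. ∎

## Appendix B: Convergence of the shooting algorithm

We treat the finite time and discounted problems together. In finite time $w=1$, and "within time $1/\gamma$" means by time $T$.

We may take $\Delta=c/L$ and increase $\varepsilon$ to at least $e^{-L/4}$. This preserves Eq. (11) and changes the bounds of the theorem by at most $\delta$. It ensures $\nu\Theta^2\le\varepsilon^2$. In the discounted case it also ensures $e^{-L}|V_{s_j}|\le\varepsilon$, because there $K\ge(1+|s|)^2/\gamma$.

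Put $\rho=10^3\sqrt m\,L^{3/2}\varepsilon$. For $c$ small enough,

$$\big(2\sqrt L\,\Delta+\sqrt{5L}\,\rho\big)^2\le\kappa/2,\qquad10L\varepsilon\le\kappa/4,\qquad5L\varepsilon+6L\rho\le1. \tag{B1}$$

We will show that the algorithm maintains

$$\|\hat\theta_j-\theta_j\|_{\Gamma_j}\le\rho\quad\text{for all }j. \tag{B2}$$

This holds initially. Let $d_j=\int|u_j-u_{j-1}|^2dt$. While Eq. (B2) holds, Eqs. (10) and (B1) give, up to any time,

$$\ell_{j-1}\le5L\ \text{ and }\ d_j\le4L\Delta^2\quad\Longrightarrow\quad\int|v_{j-1}-u_j|^2dt\le\kappa/2. \tag{B3}$$

Shooting points at rung $j$ have $t\ge t_j$, since $\ell_j$ is zero before then. Equation (5) therefore applies to them. From any such state, Lemma 3(a) and Eqs. (3), (16) and (A1) give

$$P_{u_j}^z(d_j\ge4L\Delta^2)\le2e^{-L},\qquad P_{u_j}^z\big(|R_{u_j}-V_{s_j}(z)|>5L\varepsilon\big)\le4e^{-L}. \tag{B4}$$

For the second bound we used $\sqrt8L\varepsilon+2L\varepsilon^2+\varepsilon\le5L\varepsilon$.

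### 1. Good shooting points

Call a state *$(j,\mu)$-good* if, starting there with the force $u_j$, the leverage $\ell_j$ reaches $\mu$ within time $1/\gamma$ with probability at least $1/2$. This property depends on the stored data only through $\Gamma_j$, so repairs to lower rungs do not affect it.

**Lemma 4.** *Under $P_{u_j}$, the probability that $\ell_j$ reaches $5L\mu$ and no shooting point at scale $\mu$ is $(j,\mu)$-good is at most $e^{-L/2}$.*

*Proof.* On this event, each of the $4L$ shooting points is followed by a further increase of $\mu$. In the discounted case at most $L$ of these increases take longer than $1/\gamma$, because the trajectory lasts $L/\gamma$. So in both cases at least $3L$ of them occur within time $1/\gamma$ and start from a state that is not good.

By the strong Markov property, each such occurrence has conditional probability at most $1/2$. The Azuma-Hoeffding inequality bounds the probability of $3L$ occurrences in $4L$ trials by $e^{-L/2}$. ∎

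**Lemma 5.** *Assume Eq. (B2). A pair launched with $v_{j-1}$ from a $(j,\mu)$-good state meets one of the conditions in lines 10 to 12 with probability at least $1/(36000L)$.*

*Proof.* Let $\tau$ be the first time at which $\ell_j=\mu$ or $\ell_{j-1}=5L$. Let $E$ be the event that $\tau$ occurs within time $1/\gamma$ and that $d_j\le4L\Delta^2$ at $\tau$. Goodness and Eq. (B4) give $P_{u_j}(E)\ge0.45$. Equation (B3) and Lemma 3(b) then give $P_{v_{j-1}}(E)\ge1/10$.

If $\ell_{j-1}$ reaches $5L$ with probability at least $1/20$, we are done. Otherwise, $\ell_j$ reaches $\mu$ within time $1/\gamma$ with probability at least $1/20$.

In that case let $Y$ be the martingale $\Gamma_j^{-1/2}y$, stopped when $\ell_j$ reaches $10L\mu$, and let $Z=Y-Y'$. The Itô isometry gives

$$\langle|Z|^2\rangle=2\Big\langle\int w^2\,d\ell_j\Big\rangle\ge\frac{2\mu}{20e^2}\ge\frac\mu{75},$$

where the integral is also stopped. The trace $N$ of the quadratic variation of $Z$ is at most $20L\mu$. Itô's formula and the submartingale property of $|Z_t|^2$ give

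$$\langle|Z|^4\rangle\le6\Big\langle\int|Z_t|^2dN_t\Big\rangle\le6\langle|Z|^2N\rangle\le120L\mu\,\langle|Z|^2\rangle .$$

By the Paley-Zygmund inequality,

$$P\big(|Z|^2\ge\mu/150\big)\ge\frac{\langle|Z|^2\rangle^2}{4\langle|Z|^4\rangle}\ge\frac1{36000L}.$$

On this event, either one of the trajectories was stopped, which is the condition in line 11, or $a^{\mathsf T}\Gamma_j^{-1}a=|Z|^2\ge\mu/150$, which is the condition in line 12. ∎

### 2. Exceptional events

We now list the events, called *faults*, that could spoil the run. Given the past, and assuming Eq. (B2), each has probability at most $Ce^{-L/4}$. For a trajectory launched in line 9 they are as follows.

1. It has $|y|>e^{L/2}$. Chebyshev's inequality applies, since $\langle|y|^2\rangle\le1$.
2. It has $\ell_{j-1}<5L$ and $d_j\ge4L\Delta^2$. Stop when $d_j$ reaches this value, and apply Eqs. (B3) and (B4) and Lemma 3(b).
3. It has $\ell_{j-1}<5L$, $d_j<4L\Delta^2$ and $|R_{u_j}-V_{s_j}(z)|>5L\varepsilon$. The same three results apply without stopping.
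4. It has $\ell_{j-1}<5L$, $d_j<4L\Delta^2$ and $\ell_j\ge10L\mu$, but no $(j,2\mu)$-good shooting point at scale $2\mu$. Apply Lemma 4, Eq. (B3) and Lemma 3(b).
5. It has $\ell_{j-1}\ge5L$, but no $(j-1,1)$-good shooting point at rung $j-1$ and scale $1$. Stop when $\ell_{j-1}=5L$. Up to then $\int|v_{j-1}-u_{j-1}|^2dt\le5L\rho^2\le1/2$, so Lemmas 4 and 3(b) apply.

A trajectory launched in line 3 can have fault 5, with $j-1=K$, or the following fault.

6. It has $\ell_K<5L$ and $|R_{v_K}-V_s(z_0)|>5L\varepsilon+6L\rho$. Here $\int|v_K-u_K|^2dt\le5L\rho^2$. Equations (3) and (A1) bound $|R_{v_K}-R_{u_K}|$ by $6L\rho$, while Eq. (B4) and Lemma 3(b) bound $|R_{u_K}-V_s(z_0)|$ by $5L\varepsilon$.

Two further faults concern whole batches, and each has probability at most $e^{-L}$.

7. An execution of line 9 uses a good shooting point but triggers none of lines 10 to 12. Lemma 5 gives the bound.
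8. The algorithm stops although $P_{v_K}(\ell_K\ge5L)>\eta$. The probability is at most $(1-\eta)^{L/\eta}$.

### 3. Counting trajectories

Consider the run before its first fault. Both trajectories of a stored pair have $\ell_{j-1}<5L$ and $\ell_j<10L\mu$, because lines 10 and 11 take precedence. Lemma 2 therefore gives $n<1000\,mL$ at each rung.

The absence of faults 2 and 3 implies $q(\theta_j),q'(\theta_j)\le\kappa/2$. It also implies $|r(\theta_j)|\le10L\varepsilon$, since $V_{s_j}(z)$ cancels within a pair. By Eq. (B1), $|b-b'-\theta_j\cdot a|\le\kappa/2$. Hence $\mathcal K_j$ contains $\theta_j$, together with the ball of radius $\nu$ around it. This ball allows the ellipsoid method to perform the minimization in polynomial time.

By Lemma 1, the loss at the midpoint of $\hat\theta_j$ and $\theta_j$ is at most the mean of their losses minus $\|\hat\theta_j-\theta_j\|^2_{\Gamma_j}/8$. The loss is nonnegative, so

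$$\|\hat\theta_j-\theta_j\|^2_{\Gamma_j}\le8\mathcal L_j(\theta_j)+4\nu\le8000\,mL\,(\varepsilon^2+100L^2\varepsilon^2)+4\nu\le\rho^2 .$$

Every update thus preserves Eq. (B2), with the same $\rho$ at every rung.

The absence of faults 4 and 5 means that every execution of line 9 uses a good shooting point. This remains true after a nested call, which does not change $\Gamma_j$. Without fault 7, each execution then starts a nested call, doubles $\mu$, or stores a pair.

Each completed call stores one pair at its own rung, and at most one call per rung is open at a time. There are therefore at most $1000\,mKL$ calls. Within a call $\mu$ doubles at most $2L$ times, since $\ell_j\le1/\nu=e^L$. So line 9 is executed $O(mKL^2)$ times, at a cost of $O(L^3)$ trajectories each. Line 3 is executed $O(mL)$ times. This proves Eq. (12) for the run up to its first fault.

The bound is deterministic. Summing conditional probabilities, the probability that any fault occurs is at most $Ce^{-L/4}$ times Eq. (12), which is below $\xi/2$ by Eq. (11).

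### 4. Accuracy of the output

Part (a) of Theorem 1 follows from the absence of fault 6, and Eq. (B1) shows that the error is at most $1$. The absence of fault 8 gives $P_v(\ell_K\ge5L)\le\eta$.

For part (b), consider the dynamics that uses $v$ until $\ell_K$ reaches $5L$ and uses $u_K$ afterwards. Its law is within $\eta$ of $P_v$ in total variation, and its KL divergence from $P_{u_K}$ is at most $5L\rho^2/2$. Applying Pinsker's inequality to this divergence and to Eq. (5) gives the first bound. Since $\int|v-u_K|^2dt\le9\Theta^2$ on every path,

$$D_{\rm KL}(P_v|P_{u_K})\le\tfrac12(5L\rho^2+9\Theta^2\eta).$$

Lemma 3(c) then gives the second bound.

For part (c), write $\lambda=\lambda(s,T)$ and let $G=\{\ell_K<5L,\ |R_v-\lambda|\le1\}$. With $\eta=\delta^2$, the estimate for fault 6 gives $P_v(G^c)\le2\delta^2$.

Let $\tau$ be the first time at which $\ell_K=5L$ or $\int|u_K-u_s^*|^2dt=4L\varepsilon^2$. Lemma 3(a,b) gives $P_v(\tau\le T)\le\eta+2e^{-L/2}\le2\delta^2$. Up to $\tau$ we have $\int|v-u_s^*|^2dt\le1/2$. Applying Lemma 3(b) to $\{\tau\le T\}$ and to $G^c\cap\{\tau>T\}$ yields $P_s(G^c)\le4\delta$.

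The estimator is the mean of $fe^{R_v}\mathbf 1[\ell_K<5L]$ over the additional trajectories. Unless one of them has fault 6, it equals the mean of $fe^{R_v}\mathbf 1_G$. This variable lies in $[0,e^{\lambda+1}]$. Since $dP_s/dP_v=e^{R_v-\lambda}$, its expectation is within $4\delta e^\lambda$ of $\langle fe^{-sO}\rangle_0$. Hoeffding's inequality bounds the sampling error by $\delta e^{\lambda+1}$, except with probability $2e^{-2L}$. These additional failure probabilities sum to less than $\xi/2$, which completes the proof of Theorem 1. ∎
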